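# Sparse domination of Hilbert transforms along curves by a telescoping sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Cladek–Ou sparse bound for Hilbert transforms along curves, in the full range of exponents. The contribution of each dyadic box is bounded by the increment of an explicit convex energy, and these increments telescope. The proof uses no Calderón–Zygmund decomposition and no prior bound for the operator or its truncations.

## 1. Introduction

Let $n\ge2$. The *torsion* of a $C^n$ curve $\gamma$ in $\mathbb R^n$ is $\det(\gamma',\dots,\gamma^{(n)})$. We consider two classes of curves.

**(M)** Monomial curves $\gamma:\mathbb R\to\mathbb R^n$, with $\gamma_i(t)=\pm|t|^{\alpha_i}$. Here $0<\alpha_1<\dots<\alpha_n$ are real, and the sign depends only on $i$ and the sign of $t$.

**(T)** $C^n$ curves $\gamma:[-1,1]\to\mathbb R^n$ with $\gamma(0)=0$ and nowhere vanishing torsion. We put $\alpha_i=i$ and use the coordinates given by the Gram–Schmidt frame of $\gamma'(0),\dots,\gamma^{(n)}(0)$.

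In both cases,
$$Hf(x)=\mathrm{p.v.}\int f(x-\gamma(t))\,\frac{dt}{t}.$$

A *$\gamma$-cube* is an axis-parallel box with sides $\ell^{\alpha_1},\dots,\ell^{\alpha_n}$ for some $\ell>0$. A family $\mathcal S$ is *$\delta$-sparse* if there are pairwise disjoint sets $G_S\subset S$, $S\in\mathcal S$, with $|G_S|>\delta|S|$. Write $\langle f\rangle_{S,p}=(|S|^{-1}\int_S|f|^p)^{1/p}$. Let $U$ be the interior of the convex hull of
$$(0,1),\quad(1,0),\quad\Big(\frac2{n+1},\frac{n^2-n+2}{n^2+n}\Big),\quad\Big(\frac{n^2-n+2}{n^2+n},\frac2{n+1}\Big).$$
If $(1/r,1/s)\in U$, then $1<r,s<\infty$ and $1/r+1/s>1$.

**Theorem** (Cladek–Ou [CO, Theorems 1 and 2]). *Let $\gamma$ be of class (M) or (T), let $(1/r,1/s)\in U$, and let $0<\delta<1$. For all bounded, compactly supported $f,g$ there is a $\delta$-sparse family $\mathcal S$ of $\gamma$-cubes such that*
$$|\langle Hf,g\rangle|\le C(\gamma,r,s,\delta)\sum_{S\in\mathcal S}|S|\,\langle f\rangle_{S,r}\langle g\rangle_{S,s}.$$

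This is the range of [CO], stated there in terms of $(1/r,1/s')$, and it is sharp up to the boundary. In (T) the torsion must be nonzero on the closed interval: Cen [Ce] showed that the conclusion can fail if it vanishes at an endpoint.

### Previous proofs

Cladek and Ou follow Lacey's treatment of spherical maximal functions [L]. They distribute $H$ over $3^n$ shifted grids. At each stopping cube they make Calderón–Zygmund decompositions of both functions, which produces four terms. Three are controlled by the $L^p$ theory of truncations of $H$, for which they cite Stein and Wainger [SW]. The fourth requires an $L^p$-improving continuity estimate and a double sum over the sizes of the bad cubes.

The same scheme underlies the work of Oberlin [O] and Hu [H], and the general principles of Beltran, Roos and Seeger [BRS] and of Conde-Alonso, Di Plinio, Parissis and Vempati [CDPV]. The last of these covers nonisotropic dilations and replaces the grids by Whitney coverings. Both general principles assume uniform bounds for partial sums over scales. The recent convex body extension [Ce] builds on the scalar argument of [CO].

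### What is new

The new part is the passage from one scale to all scales. Let $\mathbb E_m$ denote averaging over dyadic boxes of scale $2^m$, and put
$$h_m=\big(1+(\mathbb E_mf)^2\big)^{r/2}+\big(1+(\mathbb E_mg)^2\big)^{s/2}.$$
We split $H$ into blocks $H_{m,k}$. For a box $Q$ of scale $2^m$ near which the averages of $f$ and $g$ are at most 1, we prove
$$|\langle H_{m,k}f,1_Qg\rangle|\lesssim2^{-\varepsilon k}\int_{3Q}(h_{m-k}-h_m).$$
The right side is nonnegative and telescopes in $m$.

This one inequality replaces both the Calderón–Zygmund decompositions and the multi-scale $L^p$ theory. We need one grid, no Whitney covering and no maximal truncation. The $L^p$ boundedness of $H$ becomes a consequence of the argument.

The only facts about curves that we use are two classical single-scale estimates, also used in [CO]. Section 2 states them, and Section 3 proves the theorem. The appendix proves the two estimates with the regularity and uniformity needed for class (T). For class (M) they can be quoted directly, and the appendix is not needed.

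Implicit constants depend only on $\gamma$ and the exponents.

## 2. The single-scale input

**Proposition A.** *Let $\Sigma$ be a compact subset of $C^n([\frac12,1];\mathbb R^n)$ consisting of curves with nowhere vanishing torsion. Let $(1/p,1/q)\in U$. Uniformly in $\sigma\in\Sigma$,*
$$\Big|\int_{1/2}^1e^{-i\xi\cdot\sigma(t)}\frac{dt}t\Big|\le C|\xi|^{-1/n},\qquad\Big\|\int_{1/2}^1|f(\cdot-\sigma(t))|\,dt\Big\|_{q'}\le C\|f\|_p.$$

The first estimate is van der Corput's lemma [S, Chapter VIII]. For a smooth curve, the second is due to Christ [Ch] and Tao–Wright [TW].

In case (M), the substitution $t\mapsto\operatorname{sgn}(t)|t|^{1/\alpha_1}$ multiplies $H$ by a constant and preserves the class of $\gamma$-cubes. So we may always assume that every $\alpha_i\ge1$.

Write $\lambda\circ x=(\lambda^{\alpha_i}x_i)_i$ and $\sigma_j(t)=2^{-j}\circ\gamma(2^jt)$. Let $\nu_j$ be the image under $\sigma_j$ of the measure $dt/t$ on $\frac12<|t|\le1$, and put
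$$T_jf(x)=\int_{2^{j-1}<|t|\le2^j}f(x-\gamma(t))\frac{dt}t=\int f(x-2^j\circ y)\,d\nu_j(y).$$
In case (T), we take $\nu_j=0$ and $T_j=0$ for $j>0$.

In case (M), $\sigma_j=\gamma$. Its torsion is a power of $|t|$ times $\pm\prod_i\alpha_i\prod_{i<l}(\alpha_l-\alpha_i)$, so it is nonzero for $t\ne0$.

In case (T), the torsion of $\sigma_j$ at $t$ equals that of $\gamma$ at $2^jt$. Since $\gamma_i^{(l)}(0)=0$ for $l<i$, Taylor's theorem shows that $\sigma_j$ converges in $C^n$ to $(\gamma_i^{(i)}(0)t^i/i!)_i$ as $j\to-\infty$. This limit also has nonzero torsion.

In both cases Proposition A applies uniformly to the curves $\sigma_j(\pm t)$. Thus, for some $A\ge1$ and all $j$:

- **(a)** $\nu_j$ is supported in $[-A,A]^n$, has total variation at most 2, and has integral zero.
- **(b)** $|\widehat{\nu_j}(\xi)|\lesssim|\xi|^{-1/n}$.
- **(c)** $\|\nu_j*f\|_{q'}\lesssim\|f\|_p$ whenever $(1/p,1/q)\in U$.

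Finally, $\langle Hf,g\rangle=\sum_j\langle T_jf,g\rangle$ provided the series converges, which we prove below. Indeed, $t\mapsto\langle f(\cdot-\gamma(t)),g\rangle$ is continuous, and in case (M) it has compact support. As $1/t$ is odd, the contribution of an incomplete dyadic shell near $t=0$ tends to zero.

## 3. Proof of the theorem

We may assume that $f,g$ are real, by keeping the largest of the four terms given by their real and imaginary parts.

Let $\mathcal D_m$ be the partition of $\mathbb R^n$ into lattice translates of $\prod_i[0,A2^{\lceil\alpha_im\rceil})$. These partitions are nested, and we call their members *boxes*. A box $Q\in\mathcal D_m$ has volume $V_m\approx2^{m\sum\alpha_i}$. Its concentric triple $3Q$ is a union of $3^n$ boxes of $\mathcal D_m$.

Let $\mathbb E_m$ be averaging over the boxes of $\mathcal D_m$, and let $D_m=\mathbb E_{m-1}-\mathbb E_m$. The $D_m$ are mutually orthogonal projections whose sum is the identity on $L^2$.

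### Step 1. Expansion in martingale differences

Call $(p,q)$ *admissible* if $(1/p,1/q)\in U$, or if $1<p<\infty$ and $q=p'$. For $m\in\mathbb Z$ and $k\ge1$, define
$$H_{m,k}=\sum_{\substack{\max(a,b,j)=m\\ \min(a,b,j)=m-k+1}}D_bT_jD_a.$$
This sum has at most $6k$ terms.

**Lemma 1.** *For each admissible $(p,q)$ there is $\varepsilon>0$ such that*
$$|\langle H_{m,k}u,v\rangle|\lesssim2^{-\varepsilon k}\,V_m^{1-1/p-1/q}\,\|u\|_p\|v\|_q.$$

*Proof.* We first claim that $D_aT_j$ and $T_jD_a$ have $L^2$ norm $\lesssim2^{-|j-a|/n}$. The adjoint of $T_j$ also satisfies (a) and (b), so it suffices to treat one of the two products.

Let $a\le j$, and let $B=Q-Q$ for $Q\in\mathcal D_a$. Jensen's inequality on each box gives
$$\|D_aw\|_2\le\|w-\mathbb E_aw\|_2\lesssim\sup_{y\in B}\|w-w(\cdot-y)\|_2.$$
Take $w=T_ju$. The claim follows from Plancherel's theorem, since by (b), for $y\in B$,
$$|1-e^{-iy\cdot\xi}|\,|\widehat{\nu_j}(2^j\circ\xi)|\lesssim\frac{|y\cdot\xi|^{1/n}}{|2^j\circ\xi|^{1/n}}\le|2^{-j}\circ y|^{1/n}\lesssim2^{(a-j)/n}.$$

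Let $a>j$. Then $w=D_au$ is constant on each $Q\in\mathcal D_{a-1}$. By (a), $T_jw$ vanishes on $Q$ outside a boundary layer of measure $\lesssim2^{j-a}|Q|$. On that layer, $|T_jw|^2\le4\sup_{3Q}|w|^2\le4|Q|^{-1}\int_{3Q}|w|^2$. Summing over $Q$ gives $\|T_jw\|_2^2\lesssim2^{j-a}\|w\|_2^2$, which proves the claim. Consequently
$$\|D_bT_jD_a\|_{2\to2}\lesssim2^{-(|j-a|+|j-b|)/(2n)}.\tag{1}$$
For a term of $H_{m,k}$, this is $\lesssim2^{-k/(2n)}$.

Next, each of the three factors of such a term is uniformly bounded on every Lebesgue space. One factor has index $m$, and it maps $L^p$ to $L^{q'}$ with norm $\lesssim V_m^{1-1/p-1/q}$. For $D_m$ this follows from Hölder's inequality. For $T_m$ it follows from (c) by scaling, or from (a) if $q=p'$. Hence, for every admissible pair,
$$\|D_bT_jD_a\|_{p\to q'}\lesssim V_m^{1-1/p-1/q}.$$
A pair remains admissible when $(1/p,1/q)$ is moved slightly away from $(\frac12,\frac12)$ along the line joining them. Riesz–Thorin interpolation with (1) therefore gains an exponentially small factor in $k$, which absorbs the number of terms. ∎

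By (1) and Cauchy–Schwarz,
$$\sum_{a,b,j}|\langle D_bT_jD_af,g\rangle|\lesssim\sum_{a,b,j}2^{-(|j-a|+|j-b|)/(2n)}\|D_af\|_2\|D_bg\|_2\lesssim\|f\|_2\|g\|_2.$$
So $\sum_j\langle T_jf,g\rangle$ converges absolutely, and we may regroup it to get
$$|\langle Hf,g\rangle|\le\sum_Qc_Q,\qquad\text{where}\quad c_Q=\sum_{k\ge1}|\langle H_{m,k}f,1_Qg\rangle|\quad\text{for }Q\in\mathcal D_m.\tag{2}$$

### Step 2. The telescoping sum

**Lemma 2.** *Let $R$ be a box and let $\lambda,\mu>0$. Let $\mathcal T$ be the set of boxes $Q\subset R$ with $\langle f\rangle_{3Q,r}\le\lambda$ and $\langle g\rangle_{3Q,s}\le\mu$. If $R\in\mathcal T$, then*
$$\sum_{Q\in\mathcal T}c_Q\lesssim\lambda\mu|R|.$$

*Proof.* By homogeneity, assume $\lambda=\mu=1$. Put
$$\Psi_p(t)=(1+t^2)^{p/2},\qquad h_m=\Psi_r(\mathbb E_mf)+\Psi_s(\mathbb E_mg).$$
For $p>1$ we have $\Psi_p''(t)=p(1+t^2)^{p/2-2}(1+(p-1)t^2)\approx(1+|t|)^{p-2}$. Hence, for $|c|\le3^n$,
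$$\Psi_p(c+t)-\Psi_p(c)-\Psi_p'(c)t=t^2\int_0^1(1-\theta)\Psi_p''(c+\theta t)\,d\theta\gtrsim t^2(1+|t|)^{p-2},\tag{3}$$
because $1+|c+\theta t|\approx1+|t|$ for $\frac12\le\theta\le1$.

By Jensen's inequality, $h_{m-k}-h_m$ has nonnegative integral over every box of $\mathcal D_m$. Also by Jensen's inequality,
$$0\le\int_{3Q}h_l\le\int_{3Q}\big(\Psi_r(f)+\Psi_s(g)\big)\lesssim|Q|\qquad(Q\in\mathcal T\cap\mathcal D_m,\ l\le m).\tag{4}$$

*One box.* Fix $Q\in\mathcal T\cap\mathcal D_m$ and $k\ge1$. Set
$$u=1_{3Q}(\mathbb E_{m-k}f-\mathbb E_mf),\qquad v=1_Q(\mathbb E_{m-k}g-\mathbb E_mg),\qquad e=\frac1{|Q|}\int_{3Q}(h_{m-k}-h_m).$$
By (4), $0\le e\lesssim1$.

For $m-k<a\le m$, the projection $D_a$ commutes with $1_Q$ and $1_{3Q}$, and $D_a(\mathbb E_{m-k}-\mathbb E_m)=D_a$. For $j\le m$ we have $1_QT_j=1_QT_j1_{3Q}$ by (a). Therefore
$$\langle H_{m,k}f,1_Qg\rangle=\langle H_{m,k}u,v\rangle.$$

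On $3Q$ we have $|\mathbb E_mf|,|\mathbb E_mg|\le3^n$. Apply (3) with $(c,t)=(\mathbb E_mf,u)$ and with $(c,t)=(\mathbb E_mg,v)$. The linear terms integrate to zero on each box of $\mathcal D_m$, so
$$\int u^2(1+|u|)^{r-2}+\int v^2(1+|v|)^{s-2}\lesssim e|Q|.$$
Write $u_0=u1_{\{|u|\le1\}}$ and $u_1=u-u_0$, and split $v$ likewise. The last inequality gives $\|u_0\|_p^p\lesssim e|Q|$ for $p\ge2$, and $\|u_1\|_p^p\lesssim e|Q|$ for $p\le r$. The same holds for $v$, with $s$ in place of $r$.

Put $\rho=\min(r,s)$, so that $\rho<2$. Choose exponents as follows.

| $(u_i,v_l)$ | $(u_0,v_0)$ | $(u_0,v_1)$ | $(u_1,v_0)$ | $(u_1,v_1)$ |
|---|---|---|---|---|
| $(p,q)$ | $(2,2)$ | $(\rho',\rho)$ | $(\rho,\rho')$ | $(r,s)$ |

Each pair $(p,q)$ is admissible, so in each case Lemma 1 gives
$$|\langle H_{m,k}u_i,v_l\rangle|\lesssim2^{-\varepsilon k}|Q|\,e^{1/p+1/q}\lesssim2^{-\varepsilon k}|Q|\,e.$$
The last step uses $1/p+1/q\ge1$ and $e\lesssim1$. We have proved
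$$|\langle H_{m,k}f,1_Qg\rangle|\lesssim2^{-\varepsilon k}\int_{3Q}(h_{m-k}-h_m).\tag{5}$$

*Summation.* Let $R\in\mathcal D_{m_0}$ and $I_m=\int_{3R}h_m$. By (4), $0\le I_m\lesssim|R|$ for $m\le m_0$. Each box of $\mathcal D_m$ in $3R$ lies in at most $3^n$ triples $3Q$ with $Q\in\mathcal D_m$, and its contribution to the right side of (5) is nonnegative. Hence
$$\sum_{Q\in\mathcal T}c_Q\lesssim\sum_{k\ge1}2^{-\varepsilon k}\sum_{m\le m_0}(I_{m-k}-I_m)\lesssim\sum_{k\ge1}2^{-\varepsilon k}\,k\,|R|\lesssim|R|.\qquad∎$$

### Step 3. Principal boxes

By (2), there is a finite family $\mathcal Q$ of boxes with $|\langle Hf,g\rangle|\le2\sum_{Q\in\mathcal Q}c_Q$. We may assume that every such $c_Q$ is positive. Then all the averages below are positive.

Put $K=5\cdot9^n$. Declare the maximal members of $\mathcal Q$ *principal*. The *children* of a principal box $R$ are the maximal $Q\in\mathcal Q$ with $Q\subset R$ and
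$$\langle f\rangle_{3Q,r}>K\langle f\rangle_{3R,r}\quad\text{or}\quad\langle g\rangle_{3Q,s}>K\langle g\rangle_{3R,s}.\tag{6}$$
Declare these principal too, and continue.

If $R$ is the smallest principal box containing a given $Q\in\mathcal Q$, then (6) fails. So Lemma 2 gives
$$|\langle Hf,g\rangle|\lesssim\sum_{R\text{ principal}}|R|\,\langle f\rangle_{3R,r}\langle g\rangle_{3R,s}.\tag{7}$$

The principal boxes are $\frac12$-sparse. Indeed, if $Q$ satisfies the first inequality in (6), then some box $P\subset3Q$ of the same size has $\langle f\rangle_{P,r}>K\langle f\rangle_{3R,r}$, and $Q\subset3P$. The maximal such $P$ are disjoint subsets of $3R$, so their total measure is at most $K^{-r}|3R|$. The same argument applies to $g$. Thus the children of $R$ cover measure at most $2\cdot9^nK^{-1}|R|<|R|/2$, and we take $G_R$ to be the rest of $R$.

For principal $R\in\mathcal D_m$, let $R^*$ be the concentric $\gamma$-cube with $\ell=6A2^m$. Then $3R\subset R^*$ and $|R^*|\lesssim|R|$. The cubes $R^*$ form a finite $\delta_0$-sparse family $\mathcal S_0$, with $\delta_0=\delta_0(\gamma)>0$. By (7), the theorem holds with $\delta=\delta_0$.

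### Step 4. A prescribed sparsity constant

To reach any given $\delta<1$, we thin out $\mathcal S_0$. List its cubes in order of nonincreasing size. The later cubes that meet a given $S$ lie in $3S$, so the sum of their measures is at most $3^n|S|/\delta_0$.

Mark each cube independently with probability $\tau=\delta_0(1-\delta)/(2\cdot3^n)$. Keep a marked cube $S$ if the later marked cubes cover measure less than $(1-\delta)|S|$ inside it. The uncovered parts of the kept cubes are disjoint, so the kept family is $\delta$-sparse.

By Markov's inequality and independence, each cube is kept with probability at least $\tau/2$. Some outcome therefore retains at least the fraction $\tau/2$ of the sparse form. This proves the theorem. ∎

**Remarks.**

1. The sparse form is at most $\delta^{-1}\int M_rf\,M_sg$, where $M_pf(x)$ is the supremum of $\langle f\rangle_{S,p}$ over $\gamma$-cubes $S\ni x$. For each $1<p<\infty$ there is $(1/r,1/s)\in U$ with $r<p<s'$. So the argument also proves that $H$ is bounded on $L^p$.

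2. In case (T) one can require $\ell\lesssim1$ for all the cubes, as noted in [CO]. Write $\langle Hf,g\rangle=\sum_{P\in\mathcal D_0}\langle H(f1_{3P}),g1_P\rangle$ and apply (7) to each term. Its principal boxes meet $P$. Since $1/r+1/s>1$, those containing $P$ contribute a geometric series of sum $\lesssim|P|\langle f\rangle_{3P,r}\langle g\rangle_{3P,s}$. This leaves two sparse families: the boxes $P$, and the principal boxes strictly inside them. Keep the one with the larger form and continue as before.

## Appendix. Proof of Proposition A

Constants here depend on $\Sigma$. Compactness gives uniform $C^n$ bounds, equicontinuity of the derivatives, and a uniform lower bound on the absolute value of the torsion. We may split $[\frac12,1]$ into boundedly many intervals and work on one interval $I$ of small fixed length.

**Fourier decay.** If $I$ is short enough, then for each $\sigma$ and each unit vector $\omega$ there is $1\le l\le n$ with $|\omega\cdot\sigma^{(l)}|\gtrsim1$ on $I$. If $l\ge2$, apply van der Corput's lemma. If $l=1$, integrate by parts, using the $C^2$ bound.

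For the second estimate we combine Christ's method of refinements [Ch] with a broad–narrow alternative in the manner of Bourgain and Guth [BG]. See [DS] and [Ce] for other treatments of curves of limited smoothness.

**The sum map.** In terms of divided differences,
$$\det(\sigma'(t_1),\dots,\sigma'(t_n))=\det(\sigma'[t_1],\dots,\sigma'[t_1,\dots,t_n])\prod_{i<l}(t_l-t_i).$$
Each coordinate of $\sigma'[t_1,\dots,t_l]$ is a value on $I$ of the same coordinate of $\sigma^{(l)}/(l-1)!$. So, if $I$ is short enough,
$$|\det(\sigma'(t_1),\dots,\sigma'(t_n))|\gtrsim\prod_{i<l}|t_l-t_i|.\tag{8}$$
In particular, this determinant has constant sign on $\{t_1<\dots<t_n\}$.

On that set the map $t\mapsto\sum_i\sigma(t_i)$ is injective, by an argument of Steinig [St]. Suppose that $t\ne u$ have the same image. Then $h=\sum_i(1_{[u_i,\infty)}-1_{[t_i,\infty)})$ satisfies $\int h\sigma'=0$. The step function $h$ is nonzero, integer-valued and supported in $I$. Its total variation is at most $2n$, so it changes sign at most $n-1$ times.

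Split $I$ into $n$ consecutive intervals $I_i$, on each of which $h$ does not change sign and has nonzero integral. The vectors $\int_{I_i}h\sigma'$ sum to zero. But their determinant is
$$\int_{I_1\times\dots\times I_n}\det(\sigma'(x_1),\dots,\sigma'(x_n))\prod_ih(x_i)\,dx\ne0,$$
a contradiction.

**An alternative.** Let $E,F$ be Borel sets of finite measure and let $J\subset I$ be an interval. Associate to $(E,F,J)$ the set
$$W=\{(x,t)\in F\times J:x-\sigma(t)\in E\}.$$
Assume $|W|>0$, and put $a=|W|/|F|$ and $b=|W|/|E|$. Then $a,b\le|J|$. Set
$$\kappa=\frac{(n-1)(n-2)}2,\qquad\theta=\frac1{72n^2},\qquad c=\frac\theta6.$$
We claim that, for each integer $L\ge2$, one of the following holds.

- **(i)** $a^nb^{n-1}|J|^\kappa\lesssim_L|E|$. Equivalently, $|W|^{2n-1}|J|^\kappa\lesssim_L|E|^n|F|^n$.
- **(ii)** There are $E'\subset E$, $F'\subset F$ and $J'\subset J$, with $|J'|=|J|/L$, whose ratios satisfy $a'\ge ca$ and $b'\ge cb$.

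To prove this, split $J$ into $L$ equal intervals $J_i$. Put
$$F_i=\{x\in F:|\{t\in J_i:x-\sigma(t)\in E\}|>\theta a\},$$
$$E_i=\{y\in E:|\{t\in J_i:y+\sigma(t)\in F\}|>\theta b\}.$$
By Chebyshev's inequality, $\theta\sum_i(a|F_i|+b|E_i|)\le2|W|$. Let $W_i$ be associated to $(E_i,F_i,J_i)$. If $\sum_i|W_i|\ge|W|/3$, then some $W_i$ of positive measure has $|W_i|\ge c(a|F_i|+b|E_i|)$. This gives (ii).

Otherwise, by the symmetry $(E,F,\sigma)\leftrightarrow(F,E,-\sigma)$, we may assume that
$$Z_0=\bigcup_i\{(x,t)\in W:t\in J_i,\ x\notin F_i\}$$
has measure at least $|W|/3$. Regard $(x,t)$ as an edge, with label $t$, joining $x\in F$ to $x-\sigma(t)\in E$. The *degree* of a vertex is the measure of the set of labels at it.

Obtain $Z_{l+1}$ from $Z_l$ by deleting the edges at vertices of $F$ of degree less than $a/(12n)$, and at vertices of $E$ of degree less than $b/(12n)$. Each round deletes measure at most $|W|/(6n)$, so $Z_{2n-1}$ contains an edge. Let $x_0\in F$ be its endpoint.

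Consider the paths from $x_0$ whose successive edges lie in $Z_{2n-2},\dots,Z_0$, and call their labels $t_1,u_1,\dots,u_{n-1},t_n$. Given the earlier labels, each $t_i$ ranges over a set of measure at least $a/(12n)$, and each $u_i$ over a set of measure at least $b/(12n)$.

At a vertex of $F$, the labels of $Z_0$ have measure at most $\theta a$ in each of the $L$ subintervals. So requiring $|t_i-t_l|\ge|J|/L$ for all $l<i$ removes measure at most $3n\theta a=a/(24n)$ from the choices of $t_i$. We obtain a subset of $J^{2n-1}$, of measure $\gtrsim a^nb^{n-1}$, on which the $t_i$ are $|J|/L$-separated and
$$x_0+\sum_i\sigma(u_i)-\sum_i\sigma(t_i)\in E.$$
For fixed $u$, this map is at most $n!$-to-one in $t$. By (8), its Jacobian is $\gtrsim_L|J|^{n(n-1)/2}$. Changing variables and then integrating in $u$ gives
$$a^nb^{n-1}\lesssim_L|J|^{n-1-n(n-1)/2}|E|=|J|^{-\kappa}|E|,$$
which is (i).

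**Iteration.** Take $L>1/c$ and write $c=L^{-\eta}$, so that $0<\eta<1$. Start from $(E,F,I)$, with ratios $a,b$, and apply (ii) until (i) holds.

After $l$ steps, put $z=L^{-l}$. The current interval has length $z|I|\le z$, and the current ratios are at least $z^\eta a$ and $z^\eta b$. Hence $z^{1-\eta}\ge\max(a,b)$, and the process stops. At that point (i) gives
$$|E|\gtrsim_La^nb^{n-1}z^{\kappa+(2n-1)\eta}\ge a^nb^{n-1}\max(a,b)^{\kappa'},\qquad\kappa'=\frac{\kappa+(2n-1)\eta}{1-\eta}.$$
Equivalently,
$$|W|^{2n-1+\kappa'}\lesssim_L|E|^n|F|^n\min(|E|,|F|)^{\kappa'}.$$

As $L\to\infty$, we have $\kappa'\to\kappa$. Since $2n-1+\kappa=n(n+1)/2$, the two resulting pairs of exponents tend to the last two vertices of $U$. The trivial bound $|W|\le\min(|E|,|F|)$ supplies the first two vertices. Taking geometric means, we get
$$|W|\lesssim|E|^{1/p}|F|^{1/q}\qquad\text{for every }(1/p,1/q)\in U.$$
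These are restricted weak type $(p,q')$ estimates on an open set where $p<q'$. The Marcinkiewicz interpolation theorem gives the strong type estimates. ∎

## Sources of the method

Expanding a singular integral in martingale differences goes back to Figiel [F]. Such expansions were used for sparse bounds of Calderón–Zygmund operators in [CDO] and [LM], together with Calderón–Zygmund decompositions. Bounding a dyadic shift by the change of a Bellman function over $k$ generations is an idea from weighted theory; see Treil [T]. Step 3 is the standard principal cube construction. I have not found inequality (5), or this route to sparse bounds for Radon transforms, in the literature.
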